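\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage{natbib}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\pe}{\phi^{\dagger}}
\newcommand{\pf}{\phi^{\mathrm F}}

\title{The Chain-Store Game with Public Signals:\\ A Short Proof of the Deterrence Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{DK} determine when public news about an incumbent's type prevents full deterrence in a long chain-store game, and they identify the limit equilibrium. We give a short, self-contained proof of this theorem under the same assumptions, including the characterization of all perfect Bayesian equilibria on which it rests. When reputation is measured in odds and discounting is represented by a geometric date, the incumbent's cutoffs are quantiles. The long-horizon problem then reduces to one linear equation in one unknown. Deterrence is asymptotically full exactly when this equation has no positive solution. Otherwise, its solution gives a formula for the limit cutoff.
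\end{abstract}

In the chain-store game of \citet{Selten}, backward induction leaves an incumbent unable to deter any entrant. \citet{KW} and \citet{MR} showed that a small chance of a tough incumbent restores deterrence early in a long game. \citet{DK} ask whether this survives when entrants also learn the incumbent's type from public news. Their main theorem (their Propositions 3.1 and 3.2) says that it survives if and only if the cost of fighting is at most a threshold $\overline x$. Above the threshold, the equilibrium converges to the unique solution of a stationary system.

Their proof follows a sequence of discontinuous value functions, evaluated at moving cutoffs, and needs different arguments for positive and zero limits. We obtain the theorem from a single increasing sequence of numbers.

Let $a_n$ be the odds of the normal type above which entry occurs when $n$ future periods remain. Let $p$ be the probability of a fight that makes an entrant indifferent, $L_i$ the likelihood ratio of $i$ signals, and $N$ an independent geometric date. We show that
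\[
 p\,(1+a_n)=1+Q\Big(\min_{1\le i\le N}a_{n-i}L_i\Big),
\]
where $Q$ takes a fixed quantile. Quantiles respect order, scaling, and increasing limits. The limit of $a_n$ is therefore governed by the linear equation
\[
 p\,(1+a)=1+ma,\qquad\text{where } m:=Q\Big(\min_{1\le i\le N}L_i\Big).
\]
If $m<p$, then $a_n$ converges to the solution $(1-p)/(p-m)$. If $m\ge p$, then $a_n\to\infty$, which is full deterrence. The stationary system reduces to the same equation, and the boundary case $x=\overline x$ needs no separate treatment.

\medskip
\noindent\textbf{Related literature.} The model, the equilibrium characterization, and the threshold theorem are due to \citet{DK}, whose proof is the only earlier one we know. Our contribution is the quantile recursion, the proof it gives, and the resulting formula for the limit cutoff. Our analysis of a single period follows the logic of \citet{KW}, as theirs does. Section \ref{s:compare} lists what we keep from their argument and what we remove. Before them, \citet{Wiseman} and \citet{Hu} obtained payoff bounds under exogenous learning in infinitely repeated games.

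Two of our devices are borrowed. Reading discounting as random termination goes back at least to \citet{Shapley}. Describing a threshold through the extremum of a randomly stopped process is a standard method in optimal stopping and real options; see \citet{DLT} and \citet{Boyarchenko}. No result from any of these papers is used in the proofs.

\section{Model}

A monopolist meets a new entrant at each date $t=0,\dots,T$. There are three possible outcomes: the entrant stays out (O), it enters and is fought (F), or it enters and the monopolist acquiesces (A). The respective payoffs of the entrant and the monopolist are
\[
 \mathrm O:\ (0,v),\qquad \mathrm F:\ (-c,-x),\qquad \mathrm A:\ (k,0),
\]
with $v,c,x,k>0$. With prior probability $\phi_0$ the monopolist is tough ($H$) and always fights. Otherwise it is normal ($L$) and maximizes its expected payoff, discounted by $\delta\in(0,1)$. Write
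\[
 p:=\frac{k}{c+k},\qquad R:=\frac{\delta v}{1-\delta}.
\]
Like \citet{DK}, who write $\overline\phi$ for $p$, we assume $x<R$.

Each period ends with a public signal $s_t$. Given the type $\theta$, signals are independent with density $f_\theta$. Let $\Lambda:=f_H/f_L$.

\begin{assumption}\label{a:signal}
Both densities are positive on $\mathbb R$, and $\log\Lambda$ is a strictly increasing map of $\mathbb R$ onto $\mathbb R$.
\end{assumption}

Thus, under either type, $\Lambda(s_t)$ has no atoms and gives positive probability to every open interval in $(0,\infty)$. This is all we use. \citet{DK} also impose finite variance, which the results below do not need.

\subsection{Strategies and equilibrium}

\noindent\textbf{Strategies and payoffs.} A history $h^t$ lists the outcomes and signals before date $t$. Strategies are measurable functions giving the probability $\alpha(h^t)$ of entry and the probability $q(h^t)$ that the normal type fights after entry. Suppressing the argument of $\alpha$ and $q$, the normal type's value is
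\[
 V(h^t)=(1-\alpha)\big(v+C(h^t,\mathrm O)\big)+\alpha q\big(C(h^t,\mathrm F)-x\big)+\alpha(1-q)\,C(h^t,\mathrm A),
\]
where $C(h^t,o):=\delta\,\E[V(h^t,o,s_t)]$ for $t<T$ and $C(h^T,o):=0$. Throughout, $\E$ and $\Prob$ refer to signals drawn under the normal type.

\medskip
\noindent\textbf{Beliefs.} We record the probability $\phi$ of the tough type by the \emph{odds} of the normal type, $u:=(1-\phi)/\phi\in[0,\infty]$. Low odds mean a good reputation. In these units, the equilibrium concept of \citet{DK} reads as follows.

\begin{definition}
A \emph{(perfect Bayesian) equilibrium} is a strategy profile and a belief system, starting from the prior, with the following properties at each history $h^t$.
\begin{enumerate}
\item The entrant maximizes between $0$ and the entry payoff $(c+k)(p-\pi)$, where $\pi:=\phi+(1-\phi)q$ is the total probability of a fight.
\item After entry, the normal type maximizes between $C(h^t,\mathrm F)-x$ and $C(h^t,\mathrm A)$.
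\item Odds $u$ are unchanged by O. They become $qu$ after F, unless $(u,q)=(\infty,0)$. They become $\infty$ after A, unless $u=0$ or $q=1$. In the excepted cases they are unrestricted. The signal then divides the odds by $\Lambda(s_t)$.
\end{enumerate}
\end{definition}

\section{Equilibrium analysis}

We first construct the cutoffs without reference to the game, and then show that every equilibrium uses them. Proofs are in the Appendix.

\subsection{Values as tail probabilities}

Let $L_0:=1$ and $L_i:=\Lambda(s_1)\cdots\Lambda(s_i)$ for an infinite sequence of independent signals. News alone moves odds $u$ to $u/L_i$ in $i$ periods. For a sequence of barriers $\gamma=(\gamma_0,\gamma_1,\dots)$ in $[0,\infty]$, define
\begin{equation}\label{e:U}
 U(u;\gamma):=v\sum_{j\ge0}\delta^j\,\Prob\big(u<\gamma_iL_i\text{ for }i=0,\dots,j\big).
\end{equation}
This is the value of collecting $v$ until the odds first fail to be below the barrier. We write $U(u;a)$ when every barrier equals $a$.

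Let $N$ be independent of the signals, with $\Prob(N=j)=(1-\delta)\delta^{j-1}$ for $j\ge1$, so that $R\,\Prob(N=j)=v\delta^j$. Put $\gamma':=(\gamma_1,\gamma_2,\dots)$. Since $(L_{i+1}/L_1)_{i\ge0}$ is a copy of $(L_i)_{i\ge0}$ independent of $L_1$, the terms $j\ge1$ of \eqref{e:U}, with the condition for $i=0$ dropped, add up to
\begin{equation}\label{e:tail}
 \delta\,\E[U(u/L_1;\gamma')]=R\,\Prob\Big(\min_{1\le i\le N}\gamma_iL_i>u\Big).
\end{equation}
Restoring the term $j=0$ and that condition gives
\begin{equation}\label{e:step}
 U(u;\gamma)=\I_{u<\gamma_0}\big(v+\delta\,\E[U(u/L_1;\gamma')]\big).
\end{equation}

By \eqref{e:tail}, equating a continuation value to the cost $x$ amounts to taking a quantile. For a random variable $Z$ with values in $[0,\infty)$, let
\[
 Q(Z):=\min\{b\ge0: R\,\Prob(Z>b)\le x\}.
\]

\begin{lemma}\label{l:Q}
\textup{(i)} $Q$ is monotone, $Q(\lambda Z)=\lambda Q(Z)$ for $\lambda\ge0$, and $Z_n\uparrow Z<\infty$ implies $Q(Z_n)\uparrow Q(Z)$.

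\textup{(ii)} Let $Z=\min_{1\le i\le N}\gamma_iL_i$ with all $\gamma_i\in[0,\infty)$, and let $u\in[0,\infty]$. Unless $u=Q(Z)=0$, the number $R\,\Prob(Z>u)-x$ has the same sign (positive, zero, or negative) as $Q(Z)-u$.
\end{lemma}

\subsection{The cutoffs and their monotonicity}

Set $a_n:=0$ for $n<0$. For $n\ge0$, define $Z_n$, $b_n$, and $a_n$ in turn by
\begin{equation}\label{e:rec}
 Z_n:=\min_{1\le i\le N}a_{n-i}L_i,\qquad b_n:=Q(Z_n),\qquad p\,(1+a_n)=1+b_n.
\end{equation}
Then $0\le b_n<a_n<\infty$. Let $U_n(u):=U(u;(a_n,a_{n-1},\dots))$, so that $U_{-1}=0$.

These sequences are nondecreasing. Indeed, $a_{-1}<a_0$, and if $a_j\le a_{j+1}$ for all $j<n$, then $Z_n\le Z_{n+1}$, whence $b_n\le b_{n+1}$ and $a_n\le a_{n+1}$. It follows from \eqref{e:U} that $U_n(u)$ is nondecreasing in $n$ and nonincreasing in $u$.

\subsection{Existence and uniqueness}

\begin{proposition}[Dilm\'e and Kolb]\label{p:eq}
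For every prior, an equilibrium exists. In any equilibrium, at any history $h^t$ with odds $u$, and with $n=T-t$:
\begin{enumerate}
\item[\textup{(a)}] $q(h^t)=\min\{1,b_n/u\}$ if $u>0$;
\item[\textup{(b)}] the entrant stays out if $u<a_n$ and enters if $u>a_n$;
\item[\textup{(c)}] $V(h^t)=U_n(u)$ if $u\ne a_n$.
\end{enumerate}
All equilibria have the same outcome distribution unless the prior odds equal $a_T$.
\end{proposition}

In terms of beliefs, the monopolist's cutoff, the entrant's cutoff, and the value function are
\begin{equation}\label{e:dict}
 \pf_t:=\frac1{1+b_{T-t}},\qquad \pe_t:=\frac1{1+a_{T-t}}=p\,\pf_t,\qquad V_t(\phi):=U_{T-t}\Big(\frac{1-\phi}{\phi}\Big).
\end{equation}
Both cutoffs are independent of the prior and nondecreasing in $t$. No other cutoffs describe equilibrium play for all priors, because each interior belief occurs at date $t$ for some prior and some history without entry.

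\section{Long-horizon limit}

\subsection{Limit equilibrium objects}

By monotonicity, $(V_t,\pe_t,\pf_t)$ converges pointwise as $T\to\infty$ with $t$ fixed. The limit $(V_*,\pe_*,\pf_*)$ does not depend on $t$. \emph{Asymptotic full deterrence} means that $\pe_*=0$.

Let $\hat\phi_s(\phi):=\phi\Lambda(s)/(\phi\Lambda(s)+1-\phi)$. The \emph{stationary system} of \citet{DK} asks for a bounded measurable function $V$ on $[0,1]$ and cutoffs $\pe,\pf\in[0,1]$ such that
\begin{align}
 V(\phi)&=\I_{\phi>\pe}\big(v+\delta\,\E[V(\hat\phi_s(\phi))]\big),\label{e:s1}\\
 \pe&=p\,\pf,\label{e:s2}\\
 x&=\delta\,\E[V(\hat\phi_s(\pf))].\label{e:s3}
\end{align}

\subsection{The deterrence threshold}

Define
\[
 M:=\min_{1\le i\le N}L_i,\qquad m:=Q(M),\qquad \overline x:=R\,\Prob(M>p).
\]
We have $m>0$ because $R\,\Prob(M>0)=R>x$. If $\tau$ is the first $j\ge1$ with $L_j\le p$, then
\begin{equation}\label{e:xbar}
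 \overline x=v\sum_{j\ge1}\delta^j\,\Prob(\tau>j)=\delta v\,\E\Big[\frac{1-\delta^{\tau-1}}{1-\delta}\Big],
\end{equation}
so $\overline x$ is the first-passage threshold of \citet{DK}. The next proposition is their main theorem, with a formula for the limit cutoff added.

\begin{proposition}[Main theorem]\label{p:main}
We have $0<\overline x<R$, and $x\le\overline x$ is equivalent to $m\ge p$.
\begin{enumerate}
\item[\textup{(i)}] If $x\le\overline x$, there is asymptotic full deterrence: $\pe_*=\pf_*=0$ and $V_*(\phi)=\I_{\phi>0}\,v/(1-\delta)$. The stationary system has no solution.
\item[\textup{(ii)}] If $x>\overline x$, then
\[
 \pe_*=\frac{p-m}{1-m}\in(0,p),\qquad \pf_*=\frac{\pe_*}{p},\qquad V_*(\phi)=U\Big(\frac{1-\phi}{\phi};\frac{1-p}{p-m}\Big),
\]
and this triple is the only solution of the stationary system.
\end{enumerate}
\end{proposition}

To interpret the condition, suppose that all future entrants stay out at odds below $a$. A fight then pays for itself when it leaves the odds at or below $ma$. Knowing this, today's entrant stays out at odds below $c/k+(m/p)a$. The factor $1/p$ is the classical reputation effect, and the factor $m$ is the correction for news. Full deterrence corresponds to divergence of the geometric series with ratio $m/p$.

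\section{Discussion}

\subsection{Finite horizons and patience}

The geometric series also bounds deterrence at every finite horizon. Since $Z_n\le a_{n-1}M$, equation \eqref{e:rec} gives $a_n\le c/k+(m/p)a_{n-1}$. Hence
\[
 \pe_0\ge\Big(1+\frac ck\sum_{j=0}^{T}(m/p)^j\Big)^{-1}.
\]
In particular, at $x=\overline x$ the entry cutoff tends to zero but is at least $k/(k+(T+1)c)$.

\citet{DK} note that $\overline x$ stays bounded as $\delta\uparrow1$, and their estimate is short enough to repeat. As $\E[L_1]=1$, strict Jensen's inequality gives $\rho:=\E[L_1^{1/2}]<1$. By Markov's inequality, $\Prob(\tau>j)\le\Prob(L_j>p)\le p^{-1/2}\rho^j$, so \eqref{e:xbar} is bounded uniformly in $\delta$. We do not revisit their applications of the theorem to informativeness and welfare.

\subsection{Relationship to the proof of Dilm\'e and Kolb}\label{s:compare}

We keep from \citet{DK} the backward induction, the relation $\pe_t=p\,\pf_t$, the representation of values as stopped payoffs, and the contraction argument for \eqref{e:s1}. They also use translation invariance in log odds for the stationary value function; the scaling property of $Q$ is its counterpart here. The recursion \eqref{e:rec} removes the following steps.

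\begin{enumerate}
\item To solve the stationary system, they apply the intermediate value theorem to an expected value composed with a nonlinear gap between log-odds cutoffs. Here the system is a linear equation.
\item When $\pe_*>0$, they prove pathwise convergence of hitting times. They then pass to the limit in an indifference condition whose function and argument both move, using a squeeze at almost every signal. Here the corresponding step is $Z_n\uparrow a_*M$.
\item When $\pe_*=0$, they rule out a stationary solution by finding the horizon at which the cutoffs would cross it and comparing two stopped payoffs strictly. Here the inequality $Z_n\le a_nM$ suffices.
\item Their finite-horizon analysis has a preliminary induction for extreme beliefs, two cases according to whether fighting can pay, and a further induction on value functions for monotonicity. Here one argument covers all beliefs and both cases, and monotonicity is read off \eqref{e:rec}.
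\end{enumerate}

\appendix
\section{Proofs}

\begin{proof}[Proof of Lemma \ref{l:Q}]
The tail $b\mapsto\Prob(Z>b)$ is nonincreasing and right-continuous, and it tends to zero. So $Q(Z)$ is well defined, and for $b\ge0$,
\begin{equation}\label{e:Q}
 Q(Z)>b\iff R\,\Prob(Z>b)>x.
\end{equation}
Monotonicity and scaling follow at once. If $Z_n\uparrow Z$, then $\Prob(Z_n>b)\uparrow\Prob(Z>b)$, so $Q(Z)>b$ if and only if $Q(Z_n)>b$ for some $n$. This proves (i).

In (ii), if $\gamma_1=0$, then $Z=0$ and the claim is clear. Let $\gamma_1>0$. Then $Z$ has no atom in $(0,\infty)$, because no $L_i$ with $i\ge1$ has one. Also, $Z$ gives positive probability to each open interval in $(0,\infty)$, because $Z=\gamma_1L_1$ when $N=1$. Its tail is therefore continuous and strictly decreasing on $[0,\infty)$, and (ii) follows from \eqref{e:Q}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:eq}]
Let $W_n(u):=\delta\,\E[U_{n-1}(u/L_1)]$. By \eqref{e:tail}, $W_n(u)=R\,\Prob(Z_n>u)$. Thus $W_n\ge0$, $W_n(\infty)=0$, and Lemma \ref{l:Q}(ii) gives
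\begin{equation}\label{e:sign}
 W_n(u)-x\ \text{ has the sign of }\ b_n-u,\quad\text{unless }u=b_n=0.
\end{equation}

Fix an equilibrium. We prove (a)--(c) by induction on $n$. If an outcome $o$ at $h^t$ leaves odds $u'\in[0,\infty]$, then $C(h^t,o)=W_n(u')$. For $n=0$ both sides vanish. For $n\ge1$ this follows from (c) at the next date, since $u'/L_1\ne a_{n-1}$ almost surely.

\medskip
\noindent\textbf{Part 1: The monopolist.} Let $u>0$ and $q^*:=\min\{1,b_n/u\}$. If $q>q^*$, a fight leads to odds $qu>b_n$. By \eqref{e:sign} it has a negative payoff, while acquiescing has a nonnegative one. This contradicts $q>0$. If $q<q^*$, then $u<\infty$, and a fight leads to odds $qu<b_n$ and has a positive payoff. Acquiescing yields $W_n(\infty)=0$, which contradicts $q<1$. Hence (a) holds.

\medskip
\noindent\textbf{Part 2: The entrant.} By (a) and \eqref{e:rec}, the total probability of a fight is
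\[
 \pi=\min\Big\{1,\frac{1+b_n}{1+u}\Big\}=\min\Big\{1,\ p\,\frac{1+a_n}{1+u}\Big\}.
\]
This also holds at $u=0$, where $\pi=1$ for any $q$. So $p-\pi$ has the sign of $u-a_n$, which proves (b).

\medskip
\noindent\textbf{Part 3: The value.} If $u<a_n$, there is no entry and $V(h^t)=v+W_n(u)$. If $u>a_n$, there is entry, and $q<1$ because $a_n>b_n$. Acquiescing is then optimal, so $V(h^t)=W_n(\infty)=0$. By \eqref{e:step}, this is (c), and the induction is complete.

\medskip
\noindent\textbf{Part 4: Existence.} Let entry occur exactly when $u\ge a_n$. Define $q$ by (a), with $q=\I_{b_n>0}$ at $u=0$, and assign odds $\infty$ wherever beliefs are unrestricted. Suppose inductively that next period's value is $U_{n-1}$, so that acquiescing yields $0$. If $b_n=0$ (so that $W_n\le x$) or $u=\infty$, fighting yields at most $0$, and $q=0$ is optimal. Otherwise a fight leads to odds $\min\{u,b_n\}$. By \eqref{e:sign} it yields at least $0$, and exactly $0$ when $q<1$, so $q$ is again optimal. Part 2 shows that the entrant is optimizing. Part 3, whose entry case now includes $u=a_n$, shows that the current value is $U_n$.

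\medskip
\noindent\textbf{Part 5: The outcome.} Properties (a) and (b) leave open only $q$ at $u=0$, where nobody enters, and $\alpha$ at $u=a_n$. After date $0$ the latter event has probability zero, because $\Lambda(s_t)$ is atomless under both types. Unrestricted beliefs arise only off the path of play. The outcome distribution is therefore determined whenever the prior odds differ from $a_T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}]
The event $\{M>p\}$ contains $\{N=1,\ L_1>p\}$ and is contained in $\{L_1>p\}$, so $0<\overline x<R$. By Lemma \ref{l:Q}(ii), $\overline x-x$ has the sign of $m-p$. Now consider the equation
\begin{equation}\label{e:lin}
 p\,(1+a)=1+ma,\qquad a\in(0,\infty).
\end{equation}
It has the single solution $(1-p)/(p-m)$ if $m<p$, and none if $m\ge p$.

\medskip
\noindent\textbf{Part 1: The limit.} Let $a_*:=\lim a_n\in(0,\infty]$. If $a_*<\infty$, then $Z_n\uparrow a_*M$, because $N$ is finite. Lemma \ref{l:Q}(i) gives $b_n\uparrow ma_*$, so by \eqref{e:rec}, $a_*$ solves \eqref{e:lin}. Hence $a_*=\infty$ when $m\ge p$.

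On the other hand, $Z_n\le a_nM$ gives $b_n\le ma_n$, that is, $(p-m)a_n\le1-p$. Hence, when $m<p$, the limit $a_*$ is finite and equals $(1-p)/(p-m)$.

In both cases, monotone convergence in \eqref{e:U} gives $U_n(u)\uparrow U(u;a_*)$ for every $u$. The stated limits now follow from \eqref{e:dict}.

\medskip
\noindent\textbf{Part 2: The stationary system.} Let $a$ and $b$ be the odds corresponding to $\pe$ and $\pf$. Equation \eqref{e:s1} forces $V(0)=0$, so \eqref{e:s3} requires $\pf>0$, that is, $b<\infty$. Equation \eqref{e:s2} then says that $p(1+a)=1+b$; in particular, $a\in(0,\infty)$.

By \eqref{e:step}, $U(\cdot\,;a)$ solves \eqref{e:s1} written in odds. It is the only bounded solution, since the sup norm of the difference of two such solutions is at most $\delta$ times itself. By \eqref{e:tail}, equation \eqref{e:s3} becomes $R\,\Prob(M>b/a)=x$. Since $m>0$, Lemma \ref{l:Q}(ii) shows that this is equivalent to $b=ma$.

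Thus the system holds exactly when $a$ solves \eqref{e:lin}, $b=ma$, and $V$ is $U(\cdot\,;a)$. It has no solution if $m\ge p$. If $m<p$, it has exactly one, which is the limit found in Part 1.
\end{proof}

\end{document}
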